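# Exact bounds on the interplane relaxation and the bilayer coupling

Claude

*Autonomous unpublished manuscript*

*The interplane nuclear relaxation rate $1/T_{2\perp}$ of $Y_2Ba_4Cu_7O_{15}$ has so far been related to the bilayer coupling $J_\perp$ through approximations or simulations of particular models. We derive an exact inequality for two equivalent exchange coupled planes with arbitrary doping and in-plane interactions, valid at every temperature. It shows that the random phase formula for $J_\perp$ is always an upper bound, and it bounds $J_\perp$ by the two relaxation times and the hyperfine constants alone. For the spin-1/2 two plane Heisenberg model with $0.6\le J_\perp/J\le 1$ we prove that the ground state is Néel ordered. In this range $1/T_{2\perp}$ grows at least exponentially in $1/T$, and $T_2/T_{2\perp}$ tends to one exponentially fast.*

## 1. INTRODUCTION

The exchange $J_\perp$ between the two $CuO_2$ planes of a bilayer has long been discussed as a cause of the spin gap in YBCO.[1] Monien and Rice[2] suggested measuring it through the relaxation of nuclei in one plane by nuclei in the other. Monien and Sandvik[3] studied the corresponding time $T_{2\perp}$ in the two plane Heisenberg model. They argued from Schwinger-boson mean-field theory that it coincides with the in-plane time $T_2$ at low temperature, and they computed it by quantum Monte Carlo at $J_\perp=2.5J$.

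The experiment was carried out by Stern et al.[4] Millis and Monien[5] deduced from it a coupling of 5 to 20 meV, using the random phase approximation (RPA), a model line shape and a separate estimate of the peak susceptibility. Later work includes simulations of the weakly coupled insulator[6] and an approximate treatment of doped planes.[7] We know of no relation between $T_2$, $T_{2\perp}$ and $J_\perp$ that has been proved for strongly correlated doped planes.

Even for the Heisenberg bilayer little has been proved. Simulations place the order-disorder transition at $J_\perp\approx2.522J$,[8] and Grover[9] has established a gap for $J_\perp\ge10J$. The infrared bounds of Dyson, Lieb and Simon[10] and of Kennedy, Lieb and Shastry[11] give Néel order for stacks of four or more spin-1/2 planes. For two planes they have required additional couplings.[12] Order in a single plane was proved only recently, by Chadha et al.[13], with a large computer-generated certificate.

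In this paper we first obtain the missing relation for general planes, Eqs. (7) and (10). We then prove Néel order for the nearest neighbor bilayer with $0.6\le J_\perp/J\le1$, by an argument that can be checked by hand. The two results together prove the low temperature prediction of Ref. 3 in this range, with an exponentially small error, Eq. (13).

## 2. INTERPLANE RELAXATION

The two planes of a bilayer in $Y_2Ba_4Cu_7O_{15}$ have different Cu quadrupole frequencies, so their nuclei can be addressed separately. As in Refs. 3 and 5 we take the planes to be electronically equivalent and coupled by exchange:

$$H=h\otimes1+1\otimes h+J_\perp\sum_{i\alpha}S_i^\alpha\otimes S_i^\alpha ,\qquad J_\perp>0. \tag{1}$$

Here $h$ is any translation invariant Hamiltonian for one periodic $L\times L$ plane, acting on a finite dimensional space. We assume only time reversal symmetry: an antiunitary operator $\Theta$ leaves $h$ invariant and reverses all spins. Hubbard, $t$-$J$ and three band models at any doping are included, as are frustrated magnets. The tensor product causes no difficulty for electrons, since $h$ and $\vec S_i$ are even in the fermion operators.

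With $\beta=1/T$, the static susceptibility between site $i$ of plane $a$ and site $j$ of plane $b$ is

$$\chi^{(a,b)}_{ij}=\int_0^\beta d\tau\,\langle S_i^{z(a)}(\tau)S_j^{z(b)}\rangle .$$

We write $\chi_\parallel=\chi^{(1,1)}$ and $\chi_\perp=-\chi^{(1,2)}$. Both are real symmetric matrices. The combinations $\chi_{o}=\chi_\parallel+\chi_\perp$ and $\chi_e=\chi_\parallel-\chi_\perp$ describe the modes that are odd and even under interchange of the planes, and both are nonnegative.

A Cu nucleus couples to the electrons of its own plane through the form factor $F(q)=A+2B(\cos q_x+\cos q_y)$. We denote the average over the Brillouin zone by a bar and use the standard expressions for the rates,[3,14]

$$\frac1{T_2^{2}}=n\left[\,\overline{F^4\chi_\parallel^2}-\left(\overline{F^2\chi_\parallel}\right)^2\right],\qquad \frac1{T_{2\perp}^{2}}=n\,\overline{F^4\chi_\perp^2}. \tag{2}$$

The constant $n$ is proportional to the abundance of the resonant nuclei.

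To relate $\chi_\perp$ to $\chi_\parallel$ we use reflection positivity[10,15] about the middle of the bilayer. For an operator $O$ of one plane let $\tilde O=\Theta O\Theta^{-1}$. This map preserves products, and ${\rm Tr}\,\tilde O=({\rm Tr}\,O)^*$. Given Hermitian operators $O_s$ and $C_{s,m}$ that depend on a real parameter $s$, define

$$K(s,t)={\rm Tr}\exp\Big(O_s\otimes1+1\otimes\tilde O_t+\sum_mC_{s,m}\otimes\tilde C_{t,m}\Big).$$

By the Lie product formula $K(s,t)$ is the limit, as $p\to\infty$, of

$${\rm Tr}\Big[\big(e^{O_s/p}\otimes e^{\tilde O_t/p}\big)\Big(1+\frac1p\sum_mC_{s,m}\otimes\tilde C_{t,m}\Big)\Big]^p .$$

Multiplying out gives a sum $\sum_w\tau_w(s)\tau_w(t)^*$, in which each $\tau_w$ is a trace over one plane. The Schwarz inequality therefore yields

$$K(s,t)^2\le K(s,s)K(t,t). \tag{3}$$

We let the parameter enter in two places, as a magnetic field and as a shift of the spin in the interplane bond. For real vectors $\phi_i$ and $\psi_i$ choose

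$$O_s=-\beta h+\beta s\sum_i\phi_iS_i^z,\qquad C_{s,i\alpha}=\sqrt{\beta J_\perp}\,\Big(S_i^\alpha+\delta_{\alpha z}\frac{s\psi_i}{J_\perp}\Big).$$

With $f=s\phi+t\psi$ and $f'=t\phi+s\psi$ we have

$$K(s,t)=e^{\beta st\,\psi\cdot\psi/J_\perp}\;{\rm Tr}\,e^{-\beta(H-f\cdot S^{z(1)}+f'\cdot S^{z(2)})}. \tag{4}$$

The terms linear in the fields vanish by time reversal. To second order,

$$\frac1\beta\ln\frac{K(s,t)}{K(0,0)}=st\,\frac{\psi\cdot\psi}{J_\perp}+\tfrac12f\cdot\chi_\parallel f+\tfrac12f'\cdot\chi_\parallel f'+f\cdot\chi_\perp f'. \tag{5}$$

Eq. (3) at $t=0$ and small $s$ requires the coefficient of $st$ to be nonnegative:

$$\phi\cdot\chi_\perp\phi+2\,\phi\cdot\chi_\parallel\psi+\psi\cdot(\chi_\perp+J_\perp^{-1})\psi\ge0. \tag{6}$$

Take $\phi_i$ and $\psi_i$ to be arbitrary multiples of $\cos(q\cdot R_i)$. Then Eq. (6) is a nonnegative quadratic form in two variables. Its diagonal and its determinant give, for every $q$, $T$ and $L$,

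$$\chi_\perp(q)\ge0,\qquad \chi_\parallel(q)^2\le\chi_\perp(q)^2+\frac{\chi_\perp(q)}{J_\perp}. \tag{7}$$

In terms of the even and odd modes this reads

$$\frac1{\chi_e(q)}-\frac1{\chi_o(q)}\ \ge\ 2J_\perp . \tag{8}$$

The RPA of Ref. 5 assumes equality in Eq. (8), so the correction to it always has the same sign. The constant 2 cannot be improved for any of the models listed above. Indeed, at high temperature $\chi_\parallel\simeq\beta C_0$ and $\chi_\perp\simeq\beta^2J_\perp C_0^2$, with $C_0$ the infinite temperature value of $\langle(S_i^z)^2\rangle$, and the left side tends to $2J_\perp$. Eq. (7) also shows that $\chi_\perp(q)$ cannot vanish unless $\chi_\parallel(q)$ does. This excludes the mean-field decoupling of the planes, which Ref. 3 regarded as an artifact.

The special choice $\psi=-\phi$ in Eq. (6) gives the known Gaussian domination bound $\chi_e\le1/(2J_\perp)$.[10,15] The second field is what produces the term $1/\chi_o$ in Eq. (8). That term is essential at weak coupling, where it cancels most of $1/\chi_e$. Related ideas are the pairing of layers by time reversal in sign-free simulations[16] and the constraints on momentum dependence that follow from reflection positivity within a lattice.[17]

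We now turn to the rates. Define

$$\Gamma_0^2=n\overline{F^4\chi_\parallel^2},\qquad \Lambda^2=n\overline{F^4}.$$

Thus $\Gamma_0$ is the in-plane rate without the on-site subtraction, and $\Lambda$ depends only on nuclear and hyperfine constants. Multiply Eq. (7) by $nF^4$ and average. The Schwarz inequality gives $n\overline{F^4\chi_\perp}\le\Lambda/T_{2\perp}$. Since also $\chi_\perp\le\chi_\parallel$,

$$\frac1{T_{2\perp}^2}\le\Gamma_0^2\le\frac1{T_{2\perp}^2}+\frac{\Lambda}{J_\perp T_{2\perp}},\qquad\text{hence}\qquad 0\le\Gamma_0-\frac1{T_{2\perp}}\le\frac\Lambda{2J_\perp}. \tag{9}$$

Finally $1/T_2\le\Gamma_0$. Whenever $r=T_2/T_{2\perp}$ is less than one we obtain

$$\boxed{\;J_\perp\le\Lambda\,T_2\,\frac{r}{1-r^2}\;} \tag{10}$$

No correlation length, line shape or peak susceptibility enters. Read in the other direction, Eq. (10) is a lower bound on the interplane rate: $r\ge\sqrt{1+x^2}-x$ with $x=\Lambda T_2/(2J_\perp)$.

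As an illustration we use the NQR value $n=0.69/(4\hbar^2)$ and $A=-4B$,[18] with $B\approx3.8\times10^{-7}$ eV.[19] Then $\overline{F^4}=676B^4$ and $\Lambda\approx2.4$ meV/$\mu$s. The ratio measured at 120 K is $r\approx0.30$.[4,5] With a representative $T_2$ of 50 $\mu$s, Eq. (10) gives $J_\perp\lesssim40$ meV. A coupling of $2.5J\approx300$ meV would need $T_2\gtrsim380\ \mu$s. These numbers are conditional on Eq. (1). The real planes are not quite equivalent, and their in-plane rates differ by a factor of about 1.4.[18]

## 3. THE TWO PLANE HEISENBERG MODEL

Low temperature alone does not make the two times equal. For isolated rungs ($h=0$) at $T=0$ one has $\chi_\parallel=\chi_\perp=1/(2J_\perp)$, and Eq. (2) with $A=-4B$ gives $r=26/\sqrt{276}\approx1.57$. By Eq. (9), equality does follow if $\Gamma_0$ grows much faster than the on-site term. We establish this growth together with Néel order.

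Let $h=J\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j$ with spin 1/2 and $L\ge4$ even. We set $J=1$, $g=J_\perp/J$, $Q=(\pi,\pi)$ and $y=-(\cos q_x+\cos q_y)/2$. Let $G_o$ and $G_e$ be the equal time structure factors of $(S_q^{z(1)}\mp S_q^{z(2)})/\sqrt2$, and let $G_\parallel=(G_o+G_e)/2$. The central quantity is

$$W=L^{-2}\Big[G_\parallel(Q)+T\sum_{q\ne Q}\chi_\parallel(q)\Big]. \tag{11}$$

At $T=0$ it is the mean square $z$ component of the staggered magnetization per site of one plane. We shall show that for $0.6\le g\le1$ and $T\ge0$

$$147\,W\ge0.028-13\,T-o(1), \tag{12}$$

where $o(1)$ vanishes as $L\to\infty$, uniformly in $g$ and $T$. **In particular the ground state is Néel ordered.**

If $F(Q)\neq0$, it will follow that there are constants $c,T_0>0$ for which

$$\boxed{\;\frac1{T_2},\ \frac1{T_{2\perp}}\ \ge\ \frac\Lambda J\,e^{cJ/T},\qquad\Big|\frac{T_2}{T_{2\perp}}-1\Big|\le e^{-cJ/T}\;} \tag{13}$$

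for each $0<T<T_0$ and all sufficiently large $L$. Exponential growth is the behavior expected in the renormalized classical regime.[20]

The proof follows the general plan of Refs. 11 and 13: a weighted infrared bound is compared with local correlations, which are constrained by a variational energy. For the bilayer, one exactly diagonalized cluster of six spins supplies enough local information. The cluster is the star used in Anderson's energy bound.[21]

*Infrared bound.* Fix a spin $\vec S_0$. Let $\vec S'$ be its partner in the other plane and $\vec R$ the sum of its four neighbors in the same plane. Put

$$\eta=-\langle\vec S_0\cdot\vec R\rangle,\qquad\epsilon=-\langle\vec S_0\cdot\vec S'\rangle,$$

so that $\langle H\rangle=-L^2(\eta+g\epsilon)$. The double commutators $\langle[S_q^\dagger,[H,S_q]]\rangle$ of the two modes are

$$D_o=\tfrac23[\eta(1+y)+2g\epsilon],\qquad D_e=\tfrac23\eta(1+y).$$

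They are nonnegative for all $q$, so $\eta,\epsilon\ge0$.

Gaussian domination on the in-plane bonds[10,11,15] gives $\chi_o\le1/[4(1-y)]$. The rung terms do not affect its proof, because the reflections used cut no rung. Eq. (8) then gives $\chi_e\le1/[4(1-y)+2g]$.

For each mode there is a positive spectral measure $\mu$ with $\chi=\int d\mu$, $D=\int\omega^2d\mu$ and $G=\int\frac\omega2\coth\frac\omega{2T}\,d\mu$. Since $\frac\omega2\coth\frac\omega{2T}\le\frac{|\omega|}2+T$, we have $G\le\frac12\sqrt{D\chi}+T\chi$. Hence

$$G_o\le\sqrt{\frac{\eta(1+y)+2g\epsilon}{24(1-y)}}+T\chi_o,\qquad G_e\le\sqrt{\frac{\eta(1+y)}{24(1+g/2-y)}}+T\chi_e. \tag{14}$$

Consider the vector $\vec M=\vec R+b\vec S'-(1+b)\vec S_0$ with $0\le b\le1$. By symmetry,

$$\langle\vec M^2\rangle=\tfrac32\,\overline{(4y+1+2b)^2G_o+(4y+1)^2G_e}.$$

Both weights are at most 49. The terms with $q=Q$ and the terms $T\chi$ in Eq. (14) therefore contribute at most $147W$. The remaining sums converge to integrals, because $(1-y)^{-1/2}$ is integrable in two dimensions. Write $\int_q$ for the normalized integral over the zone, and define

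$$P_k=\int_q\frac{(4y+1+2b)^2y^k}{\sqrt{1-y}},\qquad I(g)=\int_q(4y+1)^2\sqrt{\frac{1+y}{1+g/2-y}}.$$

Applying the Schwarz inequality to the odd mode, we find

$$\langle\vec M^2\rangle\le\kappa P_0\sqrt{(1+P_1/P_0)\eta+2g\epsilon}+\kappa I(g)\sqrt\eta+147W+o(1),\qquad\kappa=\sqrt{3/32}. \tag{15}$$

*Lattice integrals.* The constants in Eq. (15) can be obtained from $u_k=\int_qy^k(1-y)^{-1/2}$. The odd moments of $y$ vanish, and the even ones are $m_{2k}=\binom{2k}k^216^{-k}$. Consequently

$$\int_q\big[(y(1-y^2)f')'-yf\big]=0$$

for every monomial $f(y)$. The identity extends to $f=y^k\sqrt{1-xy}$ for $0<x<1$ by power series, and to $x=1$ by dominated convergence. There it becomes

$$(2k+3)^2u_{k+2}=(4k^2+8k+5)u_{k+1}+(4k^2+4k+2)u_k-4k^2u_{k-1}. \tag{16}$$

Two starting values are needed. The formulas of Clausen and Gauss give

$$u_0={}_3F_2(\tfrac14,\tfrac34,\tfrac12;1,1;1)=\frac{\pi}{[\Gamma(5/8)\Gamma(7/8)]^2}\approx1.2857645 .$$

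For $u_1$, Eq. (16) implies

$$\frac{27343u_0-35525u_1}{11025}=\int_q(1-y)^{7/2}=\sum_k\binom{7/2}{2k}m_{2k}.$$

The terms with $k\le6$ add up to $2.1329729$. The binomial coefficients are positive with sum $2^{5/2}$, and the $m_{2k}$ decrease, so the remainder lies between $0$ and $5\times10^{-6}$. This fixes $u_1$. Eq. (16) then gives, with errors below $3\times10^{-6}$,

| $k$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $u_k$ | 1.285764 | 0.327673 | 0.467766 | 0.243428 | 0.325020 |
| $u_{k+5}$ | 0.203187 | 0.261108 | 0.178387 | 0.223430 | 0.161107 |

Since $P_k=16u_{k+2}+8(1+2b)u_{k+1}+(1+2b)^2u_k$, we obtain

$$\begin{aligned}b=1:&\quad\kappa P_0\le8.2427,\quad P_1/P_0\le0.6713,\\ b=0.48:&\quad\kappa P_0\le5.3772,\quad P_1/P_0\le0.7112.\end{aligned} \tag{17}$$

For $I(g)$ we expand $(1+g/2-y)^{-1/2}=\sum_ja_jy^j$. The coefficients $a_j=\binom{2j}j4^{-j}(1+g/2)^{-j-1/2}$ are positive and sum to $\sqrt{2/g}$. Then $I=\sum_ja_j\nu_j$, where

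$$\nu_j=\int_q(4y+1)^2y^j\sqrt{1+y}=16w_{j+2}+8w_{j+1}+w_j,\qquad w_j=(-1)^j(u_j-u_{j+1}).$$

The table shows that $\nu_0,\dots,\nu_4$ are at most $5.669$, $3.241$, $2.827$, $1.984$, $1.909$, and that $\nu_5,\nu_6\le1.441$. Also $|\nu_j|\le\nu_6$ for $j\ge6$. Hence

$$I(g)\le1.441\sqrt{2/g}+4.228a_0+1.800a_1+1.386a_2+0.543a_3+0.468a_4 .$$

This gives $I(1)\le6.231$ and $I(0.6)\le7.324$. Since $I$ is convex in $g$,

$$\kappa I(g)\le1.908+0.84\,t,\qquad t=1-g\in[0,0.4]. \tag{18}$$

*The six spin cluster.* We next bound $\langle\vec M^2\rangle$ from below. For real $\alpha$ and $\gamma$,

$$\vec M^2+\alpha\,\vec S_0\cdot\vec R+\gamma\,\vec S_0\cdot\vec S'=\tfrac34[b^2+(1+b)^2]+V,$$

$$V=\vec R^2+\lambda_+\vec R\cdot(\vec S_0+\vec S')+\lambda_-\vec R\cdot(\vec S_0-\vec S')+z\,\vec S_0\cdot\vec S',$$

where $\lambda_+=\alpha/2-1$, $\lambda_-=\lambda_+-2b$ and $z=\gamma-2b(1+b)$.

The operator $V$ conserves the spin $\ell\in\{0,1,2\}$ of $\vec R$ and the total spin $j$. For $\ell=0$ its eigenvalues are $-3z/4$ and $z/4$. For $\ell\ge1$ the term in $\lambda_-$ connects the rung singlet to the rung triplet with $j=\ell$, with matrix element $\lambda_-\sqrt{\ell(\ell+1)}$. The eigenvalues are

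$$\begin{aligned}j=\ell+1:&\quad\ell(\ell+1)+z/4+\ell\lambda_+,\\ j=\ell-1:&\quad\ell(\ell+1)+z/4-(\ell+1)\lambda_+,\\ j=\ell:&\quad\ell(\ell+1)-z/4-\lambda_+/2\pm\sqrt{(z-\lambda_+)^2/4+\ell(\ell+1)\lambda_-^2}.\end{aligned}$$

The lowest of them yields an inequality valid in every state,

$$\langle\vec M^2\rangle\ge\alpha\eta+\gamma\epsilon-C. \tag{19}$$

We use two sets of parameters.

| $b$ | $\alpha$ | $\gamma$ | $\lambda_+$ | $\lambda_-$ | $z$ | lower bound on $V$ | $C$ |
|---|---|---|---|---|---|---|---|
| 1 | 14 | 14 | 6 | 4 | 10 | $-9.5$ | 5.75 |
| 0.48 | 11.65 | 6.65 | 4.825 | 3.865 | 5.2292 | $-7.1895$ | 5.374 |

In both rows the three lowest levels have $(\ell,j)=(1,1),(2,2),(2,1)$. They all equal $-9.5$ in the first row. In the second they are $-7.18947$, $-7.18924$ and $-7.1677$.

*Variational energy.* Rotate one sublattice of the bilayer by $\pi$ about the $y$ axis in spin space. On each bond $-4\vec S_i\cdot\vec S_j$ becomes $\sigma^x_i\sigma^x_j-\sigma^y_i\sigma^y_j+\sigma^z_i\sigma^z_j$. With $i$ always on the first sublattice, take the trial state

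$$\prod_{\langle ij\rangle}\exp\big(-\tfrac i2\theta_{ij}\sigma_i^x\sigma_j^y\big)\,|\uparrow\uparrow\cdots\rangle,$$

where $\theta_{ij}=\theta$ in the planes and $\theta_{ij}=\theta'$ on the rungs.

The factors commute. Conjugating a product of Pauli matrices multiplies it by $\cos\theta_{kl}-i\sin\theta_{kl}\,\sigma_k^x\sigma_l^y$ for each bond $kl$ whose generator anticommutes with it. For an operator on the bond $ij$, a sine from any other bond leaves a flipped spin outside $ij$ and does not contribute. Let $\Pi$ be the product of the cosines on the four other bonds at one end of $ij$. Then

$$\langle\sigma^x_i\sigma^x_j\rangle=-\langle\sigma^y_i\sigma^y_j\rangle=\Pi\sin\theta_{ij},\qquad\langle\sigma_i^z\sigma_j^z\rangle=\Pi^2.$$

Here $\Pi=\cos^3\theta\cos\theta'$ in a plane and $\Pi=\cos^4\theta$ on a rung.

The Gibbs state minimizes the free energy, and its entropy is at most $2L^2\ln2$. The choices $(\sin\theta,\sin\theta')=(0.213,0.213)$ and $(0.235,0.125)$ therefore give

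$$\eta+g\epsilon\ge1.2187+0.3046\,g-2T\ln2, \tag{20}$$

$$\eta+g\epsilon\ge1.2583+0.2549\,g-2T\ln2. \tag{21}$$

*Néel order.* Combine Eqs. (15) and (17)–(19). We bound the first square root in Eq. (15) using $\sqrt x\le x/3.2+0.8$, and the second using $\sqrt\eta\le\eta/2.2+0.55$. The two parameter sets give $147W+o(1)\ge\max(\Delta_1,\Delta_2)$, where

$$\begin{aligned}\Delta_1&=(8.8276-0.3819t)\,\eta+(8.8483+5.1517t)\,\epsilon-13.3936-0.462t,\\ \Delta_2&=(7.9072-0.3819t)\,\eta+(3.2892+3.3608t)\,\epsilon-10.7252-0.462t.\end{aligned}$$

Write $\epsilon=0.26+d$. Eliminate $\eta$ from $\Delta_1$ by Eq. (20) and from $\Delta_2$ by Eq. (21). For $0\le t\le0.4$ the result is

$$\begin{aligned}\Delta_1&\ge0.058-13T+d\,(0.0207+14.3612t-0.3819t^2),\\ \Delta_2&\ge0.0392-0.0265t-0.002t^2-13T-d\,(4.618-11.6499t+0.3819t^2).\end{aligned}$$

Both polynomials in parentheses are positive on this interval. If $d\ge0$ then $\Delta_1\ge0.058-13T$. If $d\le0$ then $\Delta_2\ge0.028-13T$. This proves Eq. (12). By Eq. (14) $G_e(Q)$ stays bounded, so the order is in the odd mode and the two planes are antiparallel.

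*Relaxation rates.* Eq. (12) provides a constant $\delta>0$ such that $W\ge\delta$ for all small $T$ and large $L$. Fix such a $T>0$. Because $\chi_\parallel(Q)\le L^2/(4T)$, the inequality $G\le\frac12\sqrt{D\chi}+T\chi$ gives $G_\parallel(Q)\le T\chi_\parallel(Q)+O(L/\sqrt T)$. Hence $T\,\overline{\chi_\parallel}\ge3\delta/4$ for large $L$.

The infrared bound gives $\chi_\parallel\le1/[4(1-y)]$. For $\rho\le1/2$ and large $L$, the region $|q-Q|>\rho$ therefore contributes at most $c_1T\ln(1/\rho)$ to $T\,\overline{\chi_\parallel}$, with an absolute constant $c_1$.

Choose $\rho=e^{-\delta/(4c_1T)}$. The disk $|q-Q|\le\rho$ must then contribute at least $\delta/2$, although it contains at most a fraction $\rho^2$ of the wavevectors. On this disk $F^2\ge F(Q)^2/2$ when $T$ is small. The Schwarz inequality gives

$$\Gamma_0\ge\frac{\sqrt n\,F(Q)^2\,\delta}{4T}\,e^{\delta/(4c_1T)}. \tag{22}$$

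The local susceptibility $\overline{\chi_\parallel}$ is at most $1/(4T)$, so Eq. (2) implies

$$0\le\Gamma_0-\frac1{T_2}\le\frac{\sqrt n\,\max F^2}{4T}.$$

By Eq. (9), $\Gamma_0-1/T_{2\perp}$ lies between $0$ and $\Lambda/(2g)$. Both differences are exponentially small relative to $\Gamma_0$. This proves Eq. (13) for any $c<\delta/(4c_1)$ and sufficiently small $T_0$.

*Weak coupling.* The same conclusions hold for $0<g\le g_0$, with some $g_0>0$, if we use one computer-assisted result. That result states that every translation invariant state of minimal energy of the single spin-1/2 plane has Néel order. It is the theorem of Ref. 13 in the form given in Ref. 22, and nothing above depends on it.

We only need to show that $W$ stays above a positive constant for small $g$, small $T$ and large $L$. Otherwise there is a sequence along which $g$, $T$, $1/L$ and $W$ all tend to zero. Along a subsequence the states of plane 1 converge to a state with all lattice and spin symmetries. It has minimal energy, since the excess energy per site is $O(g+T)$. By the quoted result, the mean square staggered $z$ magnetization per site of a $k\times k$ block in this state stays bounded away from zero as $k\to\infty$.

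In the finite system this mean square equals $\overline{f_kG_\parallel}$. Here $f_k$ is the Fejér kernel centered at $Q$, normalized so that $0\le f_k\le f_k(Q)=1$. Since $W\to0$, Eq. (14) bounds the limit by a constant times $\int_qf_k(1-y)^{-1/2}$. This integral tends to zero as $k\to\infty$ by dominated convergence, which is a contradiction.

## 4. CONCLUSIONS

For equivalent exchange coupled planes, the interplane relaxation experiment bounds $J_\perp$ without any theory of the individual plane. The RPA relation between the even and odd susceptibilities holds as an exact inequality with the best possible constant. With representative numbers for $Y_2Ba_4Cu_7O_{15}$ the bound is about 40 meV, consistent with the model dependent estimates of Ref. 5. The derivation does not cover electronically inequivalent planes or electron hopping between them.

The Heisenberg bilayer is Néel ordered for $0.6\le J_\perp/J\le1$. With Ref. 9 this places the end of the ordered phase rigorously between $J$ and $10J$. In the range treated, both rates grow at least exponentially in $1/T$ and their ratio tends to one. The same happens at arbitrarily weak coupling, so the ratio $T_2/T_{2\perp}$ by itself cannot bound $J_\perp$ from below. We have no explicit value for $g_0$, and the intervals from $g_0$ to $0.6$ and from $1$ to the critical coupling remain without a proof.
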